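\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\oi{[0,1]}
\newcommand\cF{\mathcal F}
\newcommand\cwm{\mathcal W_{\uparrow}}
\newcommand\cum{\mathcal U_{\uparrow}}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\nl[1]{\|#1\|_{1}}
\newcommand\dcut{\delta_{\square}}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm{d}}
\newcommand\gn{G_\nu}

\begin{document}

\title[Quasimonotone graphs: a short proof]
{A short proof of the characterization of quasimonotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of graphs is quasimonotone if each of its limit points, in the
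sense of dense graph limits, can be represented by a kernel on $[0,1]$ that
increases in both variables. Bollob\'as, Janson and Riordan proved that this
holds exactly when a certain functional of the graphs tends to zero. We give
a short proof of their theorem. The main point is that if a vertex order
makes the functional small, then cutting this order into equal intervals
gives a weakly regular partition. The same estimates bound the functional and
the cut distance to the monotone kernels polynomially in terms of each other.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In the theory of dense graph limits, due to Lov\'asz and Szegedy \cite{LSz}
and Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV}, the limit of
a convergent sequence of graphs is described by a \emph{kernel}, that is, a
symmetric measurable function $W:\oi^2\to\oi$. We write $\Gamma_W$ for the
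graph limit described by $W$; the facts that we need are recalled in
Section~\ref{S:limits}.

Call a kernel $W$ \emph{monotone} if $W(x,y)\le W(x',y')$ whenever $x\le x'$
and $y\le y'$. Constant kernels, which describe quasirandom graphs, are
monotone, and Diaconis, Holmes and Janson \cite{DHJ} identified the limits of
threshold graphs with the monotone kernels taking only the values $0$ and $1$.
The general case was taken up by Bollob\'as, Janson and Riordan \cite{BJR},
whose terminology we follow.

\begin{definition}
The set of monotone kernels is denoted by $\cwm$, and
$\cum:=\{\Gamma_W:W\in\cwm\}$. A sequence $(\gn)$ of graphs whose orders
$|\gn|$ tend to infinity is \emph{quasimonotone} if the limits of its
convergent subsequences all lie in $\cum$.
\end{definition}

This property can be recognized from the graphs themselves. Let $G$ have
vertex set $V$ of size $n$, let $e(v,A)$ count the neighbours of $v$ in
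$A\subseteq V$, and put $a_+:=\max\{a,0\}$. For a linear order $\prec$ on $V$,
set
\begin{equation}\label{om0}
 \Omega_0(G,\prec):=\max_{A\subseteq V}\frac1{n^3}\sum_{v\prec w}
 \bigl(e(v,A\setminus\{w\})-e(w,A\setminus\{v\})\bigr)_+ ,
\end{equation}
and let $\Omega_0(G)$ be the minimum of $\Omega_0(G,\prec)$ over all $\prec$.
Our purpose is to give a short proof of the main theorem of \cite{BJR}, which
is Theorem~1.5 there. (We use the numbering of the January 2011 arXiv version.)

\begin{theorem}[Bollob\'as, Janson and Riordan]\label{T:main}
A sequence $(\gn)$ of graphs with $|\gn|\to\infty$ is quasimonotone if and
only if\/ $\Omega_0(\gn)\to0$.
\end{theorem}

For convergent sequences it takes the following form
\cite[Theorem~1.6]{BJR}.

\begin{theorem}\label{T:conv}
If\/ $|\gn|\to\infty$ and $\gn\to\Gamma$, then $\Gamma\in\cum$ if and only
if\/ $\Omega_0(\gn)\to0$.
\end{theorem}

The proof in \cite{BJR}, the only earlier one that we know of, first passes to
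a limit kernel and then finds an order in which that kernel is monotone. For
this it introduces measurable orders on general probability spaces and a
symmetrized functional, proves the latter continuous in the cut metric by
means of couplings, and finally transports monotone kernels from arbitrary
ordered spaces to $\oi$.

We avoid these steps by keeping the orders that the graphs come with. Draw the
adjacency matrix of $\gn$ on the unit square in an optimal order, and average
it over a $k\times k$ grid. If $\Omega_0(\gn)\to0$, then the averaged matrix is
asymptotically monotone, and, by a telescoping integral, it is asymptotically
within $1/k$ of the original in cut norm. So any weak limit of the adjacency
matrices is monotone and is also a limit in cut norm. For the other
implication we sort the vertices by degree and make one pointwise estimate.
No result of \cite{BJR} is used. Beyond the two basic facts about graph limits
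stated in Section~\ref{S:limits}, we need only weak compactness in $L^2$ and
the Lebesgue differentiation theorem.

\begin{remark}
Several ingredients have antecedents. The kernel functional of
Section~\ref{S:measure}, its relation to $\Omega_0$, and the idea of sorting by
degree come from \cite{BJR} (see Lemmas 3.1, 3.4 and 4.6 there). Grid averages
and their $\limsup$ appear in \cite[Lemma~5.3 and the proof of
Theorem~4.5]{BJR}, for kernels on which the functional is exactly zero. What we
add is an estimate for these averages, Lemma~\ref{L:grid}(i), that survives
when the functional is merely small.

The plan of approximating the ordered graphs first and taking limits
afterwards was used by Ghandehari and Janssen \cite{GJ} for the related class
of Robinson kernels, which increase towards the diagonal, and the functional
introduced for that class in \cite{CGHJK}. They obtain a cut norm
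approximation with exponent $1/7$ by a considerably longer argument.
Lemma~\ref{L:grid}(ii) and the running maximum in Section~\ref{S:dist} are
analogues of steps in their proof. Weak limits of step functions are used in
the Robinson setting by Mishura \cite{Mishura}, and the general relation
between weak and cut convergence is studied in \cite{DH,DGHRR}.
\end{remark}

\subsection{A problem}
Our estimates also show that an $n$-vertex graph $G$ lies within cut distance
$8(\Omega_0(G)+1/n)^{1/4}$ of a monotone kernel; see Theorem~\ref{T:dist}.

\begin{problem}
How large can the exponent in such a bound be?
\end{problem}

Section~\ref{S:limits} fixes notation. In Section~\ref{S:measure} we pass from
graphs to kernels and state two theorems about kernels, which are proved in
Section~\ref{S:kernelproofs}. Theorems \ref{T:main} and \ref{T:conv} follow in
Section~\ref{S:proof}. Section~\ref{S:dist}, on which nothing else depends,
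contains the quantitative bound.

\section{Kernels and graph limits}\label{S:limits}

Throughout, $\oi$ carries Lebesgue measure and its usual order. Let $\cF$ be
the set of measurable functions $\oi\to\oi$, let $\one\in\cF$ be the constant
function $1$, and write $\ip{f,g}:=\int_0^1fg$. A bounded measurable function
$U$ on $\oi^2$ acts on functions by $Ug(x):=\int_0^1U(x,z)g(z)\dd z$. A kernel
thus gives a self-adjoint operator that maps $\cF$ into $\cF$.

The \emph{cut norm} of Frieze and Kannan \cite{FK} is
\[
 \cn U:=\sup_{f,g\in\cF}|\ip{f,Ug}|.
\]
(The version in \cite{BJR} agrees with this to within a factor $4$.) Clearly
$\cn U\le\nl U$. Taking for $f$ the indicators of $\{Ug>0\}$ and $\{Ug<0\}$
shows that
\begin{equation}\label{rowcut}
 \nl{Ug}\le2\cn U\qquad(g\in\cF).
\end{equation}
The \emph{cut distance} between two kernels is
$\dcut(W,W'):=\inf_\varphi\cn{W-(W')^\varphi}$, where $\varphi$ runs over the
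measure-preserving bijections of $\oi$ and
$U^\varphi(x,y):=U(\varphi(x),\varphi(y))$.

Given a graph $G$ on $n$ vertices and an order $\prec$ on them, cut $\oi$ into
$n$ intervals $J_v$ of length $1/n$, arranged from left to right according to
$\prec$. The kernel $W_{G,\prec}$ equals $1$ on $J_v\times J_w$ if $v\sim w$,
and $0$ otherwise. Cut distances are unaffected by the choice of $\prec$, so
inside $\dcut$ we write just $W_G$.

We use the following two standard facts about sequences with $|\gn|\to\infty$;
see \cite{LSz,BCLSV} or \cite[Chapter~11]{Lovasz}.
\begin{itemize}
\item[(A)] $\gn\to\Gamma_W$ if and only if $\dcut(W_{\gn},W)\to0$.
\item[(B)] $(\gn)$ has a convergent subsequence.
\end{itemize}

\section{A measure of monotonicity for kernels}\label{S:measure}

For $h\in\cF$ and a kernel $W$, put
\[
 D(h):=\iint_{x<y}\bigl(h(x)-h(y)\bigr)_+\dd x\dd y,
 \qquad
 \Omega(W):=\sup_{g\in\cF}D(Wg).
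\]
There is no minimization over orders here: $\Omega(W)$ always refers to the
usual order of $\oi$.

\begin{lemma}\label{L:graph}
If\/ $G$ has $n$ vertices, then
$|\Omega(W_{G,\prec})-\Omega_0(G,\prec)|\le1/n$ for every order $\prec$.
\end{lemma}

\begin{proof}
Let $W=W_{G,\prec}$, and let $a_u$ be the mean of $g\in\cF$ on $J_u$. On $J_v$
the function $Wg$ is constant, with value $n^{-1}\sum_{u\sim v}a_u$, so
\[
 D(Wg)=\frac1{n^3}\sum_{v\prec w}
 \Bigl(\sum_{u\sim v}a_u-\sum_{u\sim w}a_u\Bigr)_+ .
\]
This is a convex function of $(a_u)\in\oi^V$, so it is largest at a corner of
the cube. Hence
$\Omega(W)=\max_An^{-3}\sum_{v\prec w}(e(v,A)-e(w,A))_+$. Each summand differs
by at most $1$ from the corresponding one in \eqref{om0}.
\end{proof}

The two implications in Theorem~\ref{T:conv} correspond to the next two
results. Note that $W\one$ plays the part of the degree sequence.

\begin{theorem}\label{T:degree}
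If\/ $W$ is a kernel such that $W\one$ is non-decreasing, then
$\Omega(W)\le4\dcut(W,M)$ for every $M\in\cwm$.
\end{theorem}

\begin{theorem}\label{T:compact}
If\/ $(W_\nu)$ is a sequence of kernels with $\Omega(W_\nu)\to0$, then there is
an $M\in\cwm$ such that $\cn{W_\nu-M}\to0$ along a subsequence.
\end{theorem}

\section{Proofs of Theorems \ref{T:degree}--\ref{T:compact}}
\label{S:kernelproofs}

\begin{proof}[Proof of Theorem~\ref{T:degree}]
Fix $g\in\cF$ and a measure-preserving bijection $\varphi$. Write $W=N+R$ with
$N=M^\varphi$, and let $x<y$. Since $M$ is monotone, one of the rows
$N(x,\cdot)$ and $N(y,\cdot)$ dominates the other. If
$N(x,\cdot)\le N(y,\cdot)$, then $Ng(x)-Ng(y)\le0$. If
$N(x,\cdot)\ge N(y,\cdot)$, then, using $g\le1$ and $W\one(x)\le W\one(y)$,
\[
 Ng(x)-Ng(y)\le N\one(x)-N\one(y)\le R\one(y)-R\one(x).
\]
In both cases $(Wg(x)-Wg(y))_+\le r(x)+r(y)$, where $r:=|Rg|+|R\one|$.
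Integrating over $x<y$ and applying \eqref{rowcut}, we get
\[
 D(Wg)\le\int_0^1r\le4\cn{W-M^\varphi}.
\]
Now take the supremum over $g$ and the infimum over $\varphi$.
\end{proof}

For Theorem~\ref{T:compact}, let $k\ge1$ and partition $\oi$ into consecutive
intervals $I_1,\dots,I_k$ of length $1/k$. Let $P$ be the operator that replaces
a function by its mean on each $I_i$; it is self-adjoint and maps $\cF$ into
$\cF$. For integrable $W$, let $W^{(k)}$ be obtained by replacing $W$ by its
mean on each square $I_i\times I_j$. As operators, $W^{(k)}=PWP$.

We begin in one dimension. The idea is that a bounded function which hardly
ever goes down cannot often go up.

\begin{lemma}\label{L:line}
If\/ $h\in\cF$, then $\nl{h-Ph}\le1/k+4kD(h)$.
\end{lemma}

\begin{proof}
Let $S:=\{(x,y)\in\oi^2:x<y\le x+1/k\}$. Then
\[
 \nl{h-Ph}\le k\sum_{i=1}^k\iint_{I_i\times I_i}|h(x)-h(y)|\dd x\dd y
 \le2k\iint_S|h(x)-h(y)|\dd x\dd y.
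\]
Since $|a|=2a_+-a$, the integral over $S$ is at most
\[
 2D(h)+\int_0^{1/k}\!\!\int_0^{1-t}\bigl(h(x+t)-h(x)\bigr)\dd x\dd t.
\]
The inner integral telescopes to $\int_{1-t}^1h-\int_0^th\le t$. Thus
$\nl{h-Ph}\le2k\bigl(2D(h)+1/(2k^2)\bigr)$.
\end{proof}

\begin{lemma}\label{L:grid}
For every kernel\/ $W$ and every $k\ge1$,
\begin{itemize}
\item[(i)] $\cn{W-W^{(k)}}\le1/k+4k\,\Omega(W)$;
\item[(ii)] $W^{(k)}(x,y)\le W^{(k)}(x',y')+2k^3\,\Omega(W)$ whenever $x\le x'$
and $y\le y'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f,g\in\cF$, and put $h_1:=Wg$ and $h_2:=WPf$. Both lie in $\cF$ and
satisfy $D(h_i)\le\Omega(W)$. As $W$ and $P$ are self-adjoint,
\[
 \ip{f,(W-PWP)g}=\ip{f,h_1-Ph_1}+\ip{g,h_2-Ph_2}.
\]
The functions $h_i-Ph_i$ have integral zero, so on the right we may replace
$f$ and $g$ by $f-\frac12$ and $g-\frac12$. The right-hand side is therefore
at most $\frac12\nl{h_1-Ph_1}+\frac12\nl{h_2-Ph_2}$ in absolute value, and
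Lemma~\ref{L:line} applies.

(ii) Let $w_{ij}$ be the value of $W^{(k)}$ on $I_i\times I_j$, and let $h=Wg$
where $g$ is the indicator of $I_j$. Then $w_{ij}=k^2\int_{I_i}h$, so for
$i<i'$,
\[
 w_{ij}-w_{i'j}=k^3\iint_{I_i\times I_{i'}}\bigl(h(x)-h(y)\bigr)\dd x\dd y
 \le k^3D(h)\le k^3\,\Omega(W).
\]
By symmetry the same bound holds in the second index. Adding the two gives
(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compact}]
The sequence $(W_\nu)$ is bounded in $L^2(\oi^2)$, so, after passing to a
subsequence, it converges weakly to some $U$. For fixed $k$, the means of
$W_\nu$ on the squares $I_i\times I_j$ converge to those of $U$; that is,
$W_\nu^{(k)}\to U^{(k)}$ uniformly. By Lemma~\ref{L:grid}(ii), each $U^{(k)}$
is a monotone kernel, and hence so is $M:=\limsup_{k\to\infty}U^{(k)}$.

By the Lebesgue differentiation theorem, $U^{(k)}$ converges almost
everywhere. Its limit is then $M$, and $\nl{U^{(k)}-M}\to0$ by bounded
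convergence. Finally,
\[
 \cn{W_\nu-M}\le\cn{W_\nu-W_\nu^{(k)}}+\nl{W_\nu^{(k)}-U^{(k)}}
 +\nl{U^{(k)}-M},
\]
so Lemma~\ref{L:grid}(i) gives
$\limsup_{\nu\to\infty}\cn{W_\nu-M}\le1/k+\nl{U^{(k)}-M}$. Let $k\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{T:main}--\ref{T:conv}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
If $\prec$ lists the vertices of a graph $G$ by non-decreasing degree, then
$W_{G,\prec}\one$ is non-decreasing. So Lemma~\ref{L:graph} and
Theorem~\ref{T:degree} give
\begin{equation}\label{upper}
 \Omega_0(G)\le\Omega_0(G,\prec)\le4\dcut(W_G,M)+1/|G|
 \qquad(M\in\cwm).
\end{equation}
If $\Gamma=\Gamma_M$ with $M\in\cwm$, then \eqref{upper} and (A) show that
$\Omega_0(\gn)\to0$.

Now assume that $\Omega_0(\gn)\to0$. Choose orders $\prec_\nu$ attaining
$\Omega_0(\gn)$, and put $W_\nu:=W_{\gn,\prec_\nu}$. Then $\Omega(W_\nu)\to0$ by
Lemma~\ref{L:graph}. By Theorem~\ref{T:compact} and (A), a subsequence of
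$(\gn)$ converges to $\Gamma_M$ for some $M\in\cwm$. The whole sequence
converges to $\Gamma$, so $\Gamma=\Gamma_M\in\cum$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\Omega_0(\gn)\to0$, apply Theorem~\ref{T:conv} to each convergent
subsequence. If $(\gn)$ is quasimonotone, use (B) to choose a convergent
subsequence along which $\Omega_0(\gn)$ tends to $\limsup_\nu\Omega_0(\gn)$. The
limit of this subsequence lies in $\cum$, so the $\limsup$ is $0$ by
Theorem~\ref{T:conv}.
\end{proof}

\section{The distance to the monotone kernels}\label{S:dist}

Replacing the weak limit by a running maximum gives a statement about a single
graph.

\begin{theorem}\label{T:dist}
Let $G$ be a graph on $n$ vertices, and let
$\Delta:=\inf_{M\in\cwm}\dcut(W_G,M)$. Then
\[
 \tfrac14\bigl(\Omega_0(G)-1/n\bigr)\le\Delta
 \le8\bigl(\Omega_0(G)+1/n\bigr)^{1/4}.
\]
\end{theorem}

\begin{proof}
The lower bound is \eqref{upper}. For the upper bound, put
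$\omega:=\Omega_0(G)+1/n$; we may assume that $\omega\le1$. Let $W=W_{G,\prec}$
for an order attaining $\Omega_0(G)$, so that $\Omega(W)\le\omega$ by
Lemma~\ref{L:graph}. Take $k:=\lfloor\omega^{-1/4}\rfloor\ge\frac12\omega^{-1/4}$
and
\[
 M(x,y):=\max\bigl\{W^{(k)}(s,t):s\le x,\ t\le y\bigr\}.
\]
Then $M\in\cwm$, and $0\le M-W^{(k)}\le2k^3\omega$ by Lemma~\ref{L:grid}(ii).
Together with Lemma~\ref{L:grid}(i), this yields
\[
 \Delta\le\cn{W-M}\le1/k+4k\omega+2k^3\omega
 \le2\omega^{1/4}+4\omega^{3/4}+2\omega^{1/4}\le8\omega^{1/4}.
 \qedhere
\]
\end{proof}

\end{document}
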